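\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[body={14cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand\sm[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

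\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Denominators of twisted $L$-values of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every elliptic curve $E/\QQ$ and every primitive Dirichlet character $\chi$, we bound the denominator of the algebraic $L$-value $\LL(E,\chi)$ by torsion points over the field cut out by $\chi$. The bound is unconditional, holds at all primes and is attained. If the conductor of $\chi$ does not divide that of $E$, the value is integral, apart from a factor $2$ in an explicit family. This factor can occur infinitely often for a single curve. We also bound the denominator of the $L$-value of $E$ over any abelian field.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/\QQ$ be an elliptic curve of conductor $N$. Each primitive Dirichlet character $\chi$ gives an algebraic number $\LL(E,\chi)$, the normalised central value of the twist of $E$ by $\chi$. Our aim is to bound its denominator with no assumption on $E$ or $\chi$.

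Algebraicity goes back to Manin and Drinfeld~\cite{manin,drinfeld}. Denominators of modular symbols were studied in~\cite{stevens89,wuthrich} and in the appendix of~\cite{bh}. Wiersema and Wuthrich~\cite[Theorem~2]{ww} proved that $\LL(E,\chi)$ is integral for $\chi\neq1$ in two situations: if $\chi$ is unramified at the bad primes and the Manin constant $c_1(E)$ for $X_1(N)$ is $1$, and if $\chi$ is unramified at the additive primes and the Manin constant $c_0(E)$ for $X_0(N)$ is $1$. Chi, Liu and Nie~\cite{cln} have since proved Stevens's conjecture that $c_1(E)=1$.

When $\chi$ ramifies at an additive prime, the twist may gain an Euler factor which the modular symbols of $E$ do not see. The denominator of this factor can be arbitrarily large. For this reason it is left open in~\cite{ww} whether curves like 150a1 and 162b1 have only finitely many non-integral values.

To state our results, write $m$ for the conductor of $\chi$, $d$ for its order and $\epsilon=\chi(-1)$ for its sign. We allow $\chi=1$. We view $\chi$ as a Galois character by $\chi(\sigma_a)=\chi(a)$, where $\sigma_a$ raises roots of unity to the power $a$, and $K_\chi$ is the field that it cuts out. Let $f=\sum a_nq^n$ be the newform of $E$ and let $f_\chi=\sum b_n(\chi)q^n$ be the newform with $b_n(\chi)=\bar\chi(n)a_n$ for $n$ coprime to $m$. Its $L$-function is the motivic $L$-function $L(E,\chi,s)$.

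Let $\Lambda$ be the period lattice of a N\'eron differential $\omega$, and let $\omega_+>0$ and $\omega_-\in i\RR_{>0}$ generate $\Lambda\cap\RR$ and $\Lambda\cap i\RR$. Put $\Omega_+=c_\infty\omega_+$ and $\Omega_-=\omega_-$, where $c_\infty$ counts the components of $E(\RR)$. With $\zeta_m=e^{2\pi i/m}$, we set
\[
 \LL(E,\chi)=\frac{G(\chi)\,L(E,\chi,1)}{\Omega_\epsilon},\qquad G(\chi)=\sum_{a\bmod m}\chi(a)\zeta_m^a.
\]
Up to sign this is the value studied in~\cite{ww}.\footnote{We match the Gauss sum with the twist as in Birch's formula, which is what the proofs in~\cite{ww} use. The definition displayed in their introduction has the conjugate Gauss sum.}

Factor $\chi=\eta\,\xi$, where $\eta$ is the product of the $p$-components of $\chi$ for those $p\mid m$ at which $L(E,\chi,s)$ has a non-trivial Euler factor. These are all primes of additive reduction. We call $\chi$ \emph{exceptional} if $c_\infty=2$, both $\eta$ and $\xi$ are odd, the order of $\xi$ is a power of $2$, and the conductor of $\xi$ is $4$ or a prime.

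We begin with a criterion in terms of conductors.

\begin{thm}\label{cond_thm}
Let $E/\QQ$ be an elliptic curve and $\chi=\eta\,\xi$ a primitive Dirichlet character. Assume one of the following.
\begin{enumerate}[label=\alph*)]
\item $m\nmid N$.
\item $m^2\nmid N$, and either $E(K_\eta)$ is torsion-free, or $\eta=1$ and $c_0(E)=1$.
\end{enumerate}
Then $\LL(E,\chi)\in\ZZ[\zeta_d]$ if $\chi$ is not exceptional, and $2\LL(E,\chi)\in\ZZ[\zeta_d]$ if it is.
\end{thm}

This contains both parts of~\cite[Theorem~2]{ww}, where $\eta=1$. It shows for every $E$ that $c_\infty\LL(E,\chi)$ is integral for all but finitely many $\chi$. The factor $c_\infty$ cannot be dropped: Example~3 gives a curve with infinitely many non-integral values. That curve has a semistable quadratic twist, so this factor has to be inserted in~\cite[Corollary~3]{ww} as well.

Next we allow all characters. Let $\sigma$ generate $\Gal(K_\chi/\QQ)$ and let $\Phi_d$ be the cyclotomic polynomial. The group
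\[
 E_\chi=\bigl\{P\in E(K_\chi)_{\tors}\bigm|\Phi_d(\sigma)P=0\bigr\}
\]
is a $\ZZ[\zeta_d]$-module in which $\chi(\sigma)$ acts as $\sigma$. Write $E_\chi\cong\bigoplus\ZZ[\zeta_d]/\mathfrak a_i$, put $\ft=\prod\mathfrak a_i$, and let $\bar\ft$ be the complex conjugate ideal. The product $\ft\bar\ft$ is the analogue for $\chi$ of the term $|E(\QQ)_{\tors}|^2$ in the Birch and Swinnerton-Dyer formula. Our main result is that it bounds the denominator.

\begin{thm}\label{main_thm}
For every elliptic curve $E/\QQ$ and every primitive Dirichlet character $\chi$,
\[
 \ft\,\bar\ft\cdot\LL(E,\chi)\subset\ZZ[\zeta_d].
\]
\end{thm}

The bound is attained; see Example~1. For $d\le2$ it concerns a single curve over $\QQ$, and then it would also follow from the Birch and Swinnerton-Dyer formula announced in~\cite{openai}, which we do not use. Chou~\cite{chou} showed that $|E(\QQ^{\ab})_{\tors}|\le163$, so we obtain a uniform statement.

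\begin{cor}
The norm of the denominator ideal of $\LL(E,\chi)$ divides $|E(K_\chi)_{\tors}|^2$. In particular, one positive integer clears the denominators for all $E$ and all $\chi$.
\end{cor}

Finally, let $K$ be an abelian field with $r_1$ real places, and let $\widehat G$ be the group of characters of $\Gal(K/\QQ)$. The product of the $\LL(E,\chi)$ over $\widehat G$ is, up to sign, $L(E/K,1)\sqrt{|\Delta_K|}$ divided by a product of periods. As explained in the introduction of~\cite{ww}, the Birch and Swinnerton-Dyer conjecture predicts that its denominator divides $|E(K)_{\tors}|^2$. This does not follow from Theorem~\ref{main_thm}, because one torsion point can lie in $E_\chi$ for many $\chi$.

\begin{thm}\label{field_thm}
For every elliptic curve $E/\QQ$ and every abelian number field $K$,
\[
 c_\infty^{\,r_1}\cdot|E(K)_{\tors}|^2\cdot\prod_{\chi\in\widehat G}\LL(E,\chi)\in\ZZ.
\]
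\end{thm}

This is the full prediction if $K$ is imaginary or $c_\infty=1$. By Theorem~\ref{main_thm}, the first factor can also be omitted if $E(K)[2]=0$. In the remaining case we prove the prediction only up to the factor $2^{[K:\QQ]}$.

The idea is to work with the newform $f_\chi$ itself, so that the new Euler factors need not be inverted afterwards. We control its periods with the unbounded denominators theorem~\cite{cdt}. This use of that theorem is taken from~\cite{cln}, where it is applied to $f$ and the idea is credited to H.~Yin. Our treatment of the cusps builds on~\cite{stevens89,ww}.

\subsubsection*{Overview}
Section~\ref{twist_sec} describes the Euler factors and puts all twists of $f$ into one rational vector space. Section~\ref{formal_sec} gives a criterion for a form in this space to have its periods in $\Lambda$. Theorems~\ref{cond_thm}, \ref{main_thm} and~\ref{field_thm} are proved in Sections~\ref{cusp_sec}, \ref{gal_sec} and~\ref{field_sec}. The examples are in Section~\ref{ex_sec}.

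\section{Twists and their Euler factors}\label{twist_sec}

Write $L(E,\chi,s)=\prod_pL_p(\chi,p^{-s})^{-1}$. Let $V_E$ be the dual of the rational Tate module at a prime other than $p$. By Carayol~\cite{carayol}, the level of $f_\chi$ is the conductor of $V_E\otimes\chi$, and $L_p(\chi,X)=\det\bigl(1-\Fr_p^{-1}X\bigm|(V_E\otimes\chi)^{I_p}\bigr)$. The reciprocal roots of this polynomial have absolute value at most $\sqrt p$. If $\chi=\chi_p\chi'$ with $\chi_p$ the $p$-component, then
\begin{equation}\label{local_eq}
 L_p(\chi,X)=L_p\bigl(\chi_p,\bar\chi'(p)X\bigr).
\end{equation}
By strong multiplicity one, conjugating $\chi$ conjugates $f_\chi$. Hence $b_n(\chi)$ and the coefficients of $L_p(\chi,X)$ lie in $\ZZ[\zeta_d]$.

Let $\Xi_p$ be the set of characters $\eta$ of $p$-power conductor, possibly trivial, with $L_p(\eta,X)\ne1$.

\begin{lem}\label{local_lem}
The set $\Xi_p$ is empty or equal to $\{\eta,\bar\eta\}$ with $\eta$ of order $1$, $2$, $3$, $4$ or $6$. If $\eta\in\Xi_p$ has conductor $p^k>1$, then $\ord_pN=2k$ and
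\[
 \ord_p(\text{level of }f_\eta)+\deg L_p(\eta,X)\le2k.
\]
\end{lem}
\begin{proof}
If $\eta\in\Xi_p$, the restriction of $V_E$ to $I_p$ contains $\bar\eta$. Its determinant is trivial, so its constituents are $\eta$ and $\bar\eta$. Thus $\Xi_p\subset\{\eta,\bar\eta\}$, and the first claim follows as $\Xi_p$ is stable under Galois conjugation. If $k\ge1$, then $V_E$ has no inertia invariants and has Swan conductor $2(k-1)$. The displayed sum is $2$ plus the Swan conductor of $\eta^2$, so it is at most $k+1$.
\end{proof}

Let $M$ be a multiple of $N$. Define $\cS(M)$ to be the $\QQ$-vector space of cusp forms $h$ of weight $2$ on $\Gamma_1(M)$, with coefficients in $\QQ(\zeta_M)$, such that
\[
 T_ph=a_p\,\sigma_ph\quad\text{and}\quad\langle p\rangle h=\sigma_p^2h\qquad\text{for all }p\nmid M.
\]
Here the Galois group acts on $q$-expansions. Let $\cS$ be the union of these spaces. It contains $f$, and it is stable under the Galois action and under $V_kh=k\,h(k\tau)$.

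It is also stable under the translations $h[r]=h(\tau+r)$. Indeed, let $r\in\frac1u\ZZ$ and let $\gamma\in\Gamma_0(Mu^2)$ have lower right entry $b$. Then
\begin{equation}\label{matrix_eq}
 \sm1r01\,\gamma=\gamma'\,\sm1{b^2r}01,
\end{equation}
where $\gamma'\in\Gamma_0(M)$ has lower right entry congruent to $b$ modulo $M$. This gives the condition on $\langle p\rangle$ for $h[r]$. The condition on $T_p$ for $\sum c_nq^n$ reads $c_{np}+p\,\sigma_p^2c_{n/p}=a_p\sigma_pc_n$, and it survives multiplying $c_n$ by $e^{2\pi inr}$. So $h[r]\in\cS(Mu^2)$.

For $r\in\QQ$ put $\lambda_h(r)=2\pi i\int_{i\infty}^rh(\tau)\,d\tau$. We have
\begin{equation}\label{symbol_eq}
 \lambda_{V_kh}(r)=\lambda_h(kr),\qquad\lambda_{h[s]}(r)=\lambda_h(r+s),\qquad\overline{\lambda_h(r)}=\lambda_{\sigma_{-1}h}(-r).
\end{equation}
If $F$ is a field of characteristic zero, we extend all of this $F$-linearly to $\cS\otimes_\QQ F$. In particular, the Galois group and complex conjugation do not act on the scalars $F$. If $F$ contains the values of $\chi$, define
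\[
 h_\chi=\sum_{n\ge1}\Bigl(\sum_{a\bmod m}\zeta_m^a\otimes\chi(a)\,b_n(\chi)\Bigr)q^n.
\]
Then $\sigma h_\chi=\bar\chi(\sigma)h_\chi$. The operator $L_p(\chi,V_p/p)$ removes from $h_\chi$ the terms with $p\mid n$. Since $\chi$ is primitive, comparing coefficients gives Birch's formula in the shape
\begin{equation}\label{birch_eq}
 \prod_{p\mid m}L_p(\chi,V_p/p)\,h_\chi=\sum_{a\bmod m}\chi(a)\,f[a/m].
\end{equation}

\begin{lem}\label{space_lem}
The $V_kh_\chi$ with $k\ge1$ form a basis of the subspace of $\cS\otimes F$ on which the Galois group acts by $\bar\chi$. Moreover $\lambda_h(r)\in\QQ\Lambda$ for all $h\in\cS$ and $r\in\QQ$.
\end{lem}
\begin{proof}
For the first claim we may take $F=\QQ(\zeta_d)$. For $x\in F$ we have $(1\otimes\Tr)(xh_\chi)=\sum_\iota\iota(x)G(\iota\chi)f_{\iota\chi}$, where $\iota$ runs over the embeddings of $F$. This form lies in $\cS$, so $h_\chi\in\cS\otimes F$. The $\bar\chi$-eigenspace of $\QQ^{\ab}\otimes F$ is a line, which multiplication maps isomorphically onto $G(\chi)F\subset\CC$. Under this map an eigenvector in $\cS\otimes F$ becomes a form with $T_p$-eigenvalue $a_p\bar\chi(p)$ for almost all $p$. By the theory of newforms it is a combination of the $V_kf_\chi$.

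It now suffices to prove the second claim for $h_\chi$. Consider functions from $\frac1u\ZZ/\ZZ$ to $(\CC/\QQ\Lambda)\otimes F$, with $V_p$ acting through $r\mapsto pr$. The theorem of Manin and Drinfeld says that $\lambda_f(r)\in\QQ\Lambda$. So the operator on the left of~\eqref{birch_eq} kills the class of $\lambda_{h_\chi}$. On these functions $V_p^i=V_p^j$ for some $i<j$, while the roots of $L_p(\chi,X/p)$ have absolute value greater than $1$. Hence this operator is invertible and the class is zero.
\end{proof}

By~\eqref{symbol_eq}, the element $\lambda_{h_\chi}(0)$ of $\Lambda\otimes\QQ(\zeta_d)$ is a multiple of $\Omega_\epsilon$. Multiplication into $\CC$ takes it to $G(\chi)L(E,\chi,1)$. Therefore $\LL(E,\chi)\in\QQ(\zeta_d)$ and
\begin{equation}\label{value_eq}
 \lambda_{h_\chi}(0)=\Omega_\epsilon\otimes\LL(E,\chi).
\end{equation}
From now on we write scalars on the left and omit the tensor sign.

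\section{Integrality using formal groups}\label{formal_sec}

For $h\in\cS(M)$, let $\varphi_h(\tau)$ be the class of $2\pi i\int_{i\infty}^\tau h(z)\,dz$ in $\CC/\Lambda=E(\CC)$. Let $\cM(M)$ be the set of $h$ for which $\varphi_h$ is invariant under $\Gamma_1(M)$. By Lemma~\ref{space_lem}, it is a lattice in $\cS(M)$.

We use the model $X_\mu(M)$ of $X_1(M)$ over $\QQ$ whose functions are those with rational $q$-expansion. If $h\in\cM(M)$, then $q$-expansions show that $\varphi_h\colon X_\mu(M)\to E$ is defined over $\QQ(\zeta_M)$, and that its conjugate by $\sigma$ is $\varphi_{\sigma h}$. We need four known results.
\begin{enumerate}[label=(\roman*)]
\item The curve $X_\mu(M)$ has a smooth model over $\ZZ$ whose completed ring along the cusp $\infty$ is $\ZZ[[q]]$; see~\cite[proof of Lemma~6.1.6]{ces}.
\item For a minimal equation of $E$ over $\ZZ$, the expansion of $(-x/y)\circ\varphi_f$ lies in $\ZZ[[q]]$. This is Honda's theorem~\cite[Theorem~9]{honda}.
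\item Suppose a modular form of integral weight for a subgroup of finite index in $\SL_2(\ZZ)$ is holomorphic on the upper half plane and meromorphic at the cusps. If its $q$-expansion is a power series over the integers of a number field, then it is modular for a congruence subgroup~\cite[Theorem~1.0.1 and Remark~6.3.1]{cdt}.
\item A congruence subgroup containing $-1$ and all conjugates of $\sm1M01$ contains $\Gamma(M)$; see~\cite[Theorem~2]{wohlfahrt}.
\end{enumerate}

Fix a prime $\ell$ and a finite extension $F/\QQ_\ell$ with ring of integers $\OO$. We call $h\in\cS\otimes F$ \emph{admissible} if, for some $u$, its $q$-expansion is a possibly infinite sum
\[
 \sum_{k\ge1}\sum_{a\bmod u}x_{k,a}\,V_k\bigl(f[a/u]\bigr)\qquad\text{with }x_{k,a}\in\OO.
\]

\begin{prop}\label{period_prop}
Every admissible $h\in\cS(M)\otimes F$ lies in $\cM(M)\otimes\OO$.
\end{prop}
\begin{proof}
By choosing a basis of $\OO$, we reduce to $F=\QQ_\ell$. Take a number field $K'\subset\CC$ containing $\zeta_{Mu}$ over which $E$ has a global minimal equation. Let $A$ be its ring of integers and $t=-x/y$ the parameter of this equation. Let $\Log(t)$ be the formal integral of $\omega$. For a prime $p$, let $\cC_p$ be the set of series $\sum c_nq^n$ such that
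\[
 \sum\frac{c_n}{n}\,q^n=\Log(z)\qquad\text{for some }z\in q\,(A\otimes\ZZ_p)[[q]].
\]
The formal group law makes $\cC_p$ a $\ZZ_p$-module. It is closed in the $q$-adic topology. It is stable under $V_k$ and $[a/u]$, which act on $z$ by substituting $q^k$ and $\zeta_u^aq$ for $q$. It contains $f$ by~(ii), because $t$ is a power series over $A$ in the parameter of the minimal equation over $\ZZ$. Hence $h\in\cC_\ell$.

We also have $\cM(M)\subset\cC_p$ for all $p$. Indeed, as in~\cite[Theorem~1.6]{stevens89}, a morphism $X_\mu(M)\to E$ over $K'$ extends from the smooth model in~(i) to the N\'eron model over $A$.

Write $h=h'+h''$ with $h'\in\cM(M)[1/\ell]$ and $h''\in\cM(M)\otimes\ZZ_\ell$. We may assume $h'\ne0$. Then $h'\in\cC_p$ for every $p$, including $\ell$. So the functions $t\circ\varphi_{h'}$ and $(1/y)\circ\varphi_{h'}$ have expansions in $A[[q]]$. They are modular functions for the kernel $\Gamma$ of the period homomorphism $\Gamma_1(M)\to\QQ\Lambda/\Lambda$ of $h'$, which has finite index.

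Both functions are algebraic over $K'(j)$. We remove their poles in the upper half plane by multiplying by a non-zero polynomial in $j$ over $A$, and then multiply by a power of the normalised cusp form of level $1$ and weight $12$. Now~(iii) applies. As $t$ and $1/y$ generate the function field of $E$, the group $\Gamma$ is a congruence subgroup.

Since $h'$ is a cusp form, $\Gamma$ contains all unipotent elements of $\Gamma_1(M)$. By~(iv), $\pm\Gamma$ contains $\Gamma(M)$, and so does $\Gamma$ because $-1\notin\Gamma_1(M)$. It also contains $\sm1101$. Thus $\Gamma=\Gamma_1(M)$ and $h'\in\cM(M)$.
\end{proof}

We will prove Theorems~\ref{cond_thm} and~\ref{main_thm} one prime at a time. So let $F$ be the completion of $\QQ(\zeta_d)$ at a prime above $\ell$. If $\ell\mid m$, write $L_\ell(\chi,X/\ell)=\prod(1-\beta X)$, and let $B_\chi(X)\in F[X]$ be the product of the factors in which $\beta$ is not $\ell$-adically integral. If $\ell\nmid m$, put $B_\chi=1$. Define
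\[
 h_\chi^*=B_\chi(V_\ell)\,h_\chi\qquad\text{and}\qquad\LL^*=B_\chi(1)\,\LL(E,\chi).
\]
The factors other than $B_\chi(V_\ell)$ on the left of~\eqref{birch_eq} are polynomials over $\OO$ with constant term $1$. Inverting them as power series shows that $h_\chi^*$ is admissible. By~\eqref{value_eq}, we have $\lambda_{h_\chi^*}(0)=\LL^*\Omega_\epsilon$. Since $B_\chi(1)^{-1}\in\OO$, it is enough to prove both theorems with $\LL^*$ in place of $\LL(E,\chi)$.

\section{Integrality using the cusps}\label{cusp_sec}

Put $W=(\Lambda\otimes F)/(\Lambda\otimes\OO)=E_{\tors}\otimes\OO$. For $h\in\cM(M)\otimes\OO$ and a cusp $r$, let $\varphi_h(r)$ be the class of $\lambda_h(r)$ in $W$. Given $\sigma\in\Gal(\overline\QQ/\QQ)$ with $\sigma\zeta_M=\zeta_M^b$, choose $\gamma_\sigma\in\Gamma_0(M)$ with lower right entry congruent to $b$. Define
\[
 P(h)=\varphi_h(0)\qquad\text{and}\qquad Z_\sigma(h)=\varphi_h(\gamma_\sigma\infty).
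\]
These do not change when $M$ is replaced by a multiple, and they are defined over $\QQ^{\ab}$. Splitting the path of integration at $\gamma_\sigma\infty$ gives
\begin{equation}\label{diamond_eq}
 \varphi_h(\gamma_\sigma r)=Z_\sigma(h)+\varphi_{\sigma^2h}(r).
\end{equation}

\begin{lem}\label{cusp_lem}
For all $\sigma,\sigma'\in\Gal(\overline\QQ/\QQ)$ and $r\in\QQ$, we have
\begin{enumerate}[label=\alph*)]
\item $\sigma'Z_\sigma(h)=Z_\sigma(\sigma'h)$,
\item $\sigma^{-1}P(\sigma h)=\varphi_h(\gamma_\sigma0)=Z_\sigma(h)+P(\sigma^2h)$,
\item $Z_\sigma(h[r])=Z_\sigma(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
By linearity we may take $h\in\cM(M)$. Represent the cusp $x/y$ by the vector $(x,y)$ modulo $M$. On $X_\mu(M)$, the element $\sigma$ sends it to $(x,b^{-1}y)$; see~\cite[Theorem~1.3.1]{stevens82}. So $\gamma_\sigma\infty$ is rational and $\sigma^{-1}(0)=\gamma_\sigma0$. Together with~\eqref{diamond_eq}, this proves a) and~b). Equation~\eqref{matrix_eq} gives $\gamma\infty+r=\gamma'\infty$, which shows both that $h[r]\in\cM(Mu^2)$ and that c) holds.
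\end{proof}

\begin{proof}[Proof of Theorem~\ref{cond_thm}]
Let $m_\eta$ and $m_\xi$ be the conductors of $\eta$ and $\xi$, and put $h=h_\eta^*$. By Lemma~\ref{local_lem}, we have $m_\eta^2\mid N$ and $h\in\cS(N)\otimes F$. Hence $h\in\cM(N)\otimes\OO$ by Proposition~\ref{period_prop}.

The Euler factors of $L(E,\chi,s)$ at primes dividing $m_\xi$ are trivial. With~\eqref{local_eq}, this shows that $\sum_a\xi(a)\,h[a/m_\xi]$ is $h_\chi^*$ times a root of unity. So, up to this root of unity,
\begin{equation}\label{sum_eq}
 \LL^*\Omega_\epsilon=\sum_{a\in(\ZZ/m_\xi\ZZ)^\times}\xi(a)\,\lambda_h(a/m_\xi).
\end{equation}

Let $D=\gcd(m_\xi,N)$. Put $\delta=D$ in case a) and $\delta=\gcd(D,N/D)$ in case~b). In both cases $\delta$ is a proper divisor of $m_\xi$. We claim that $\varphi_h(a/m_\xi)$ depends only on $a$ modulo $\delta$. In case~a), the cusps in question are equivalent under $\Gamma_1(N)$; see~\cite[Proposition~3.8.3]{ds}. In case~b), they are equivalent under $\Gamma_0(N)$ by~\cite[Proposition~2.2]{manin}. A matrix relating two of them has lower right entry $\pm1$ modulo $m_\eta$, since their common denominator is coprime to $m_\eta$. All $Z_\sigma(h)$ vanish, either by Lemma~\ref{cusp_lem}~a) or because $h=f$ and $c_0(E)=1$. So the claim follows from~\eqref{diamond_eq}.

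Let $H$ be the kernel of $(\ZZ/m_\xi\ZZ)^\times\to(\ZZ/\delta\ZZ)^\times$. As $\xi$ is primitive, it sums to zero on each coset of $H$. Hence~\eqref{sum_eq} lies in $\Lambda\otimes\OO$. This proves that $2\LL^*\in\OO$, and that $\LL^*\in\OO$ unless $\ell=2$, $c_\infty=2$ and $\chi$ is even.

In that case we pair $a$ with $-a$, as in~\cite{ww}. Now $\omega_+,\omega_-$ is a basis of $\Lambda$. Let $x(a)$ be the $\omega_+$-coordinate of $\lambda_h(a/m_\xi)$. By~\eqref{symbol_eq} we have $x(-a)=\eta(-1)x(a)$. So, up to a root of unity,
\[
 \LL^*=\sum_{a\in\Sigma}\xi(a)\,x(a)
\]
for any set $\Sigma$ of representatives modulo $\pm1$. If $-1\notin H$, take $\Sigma$ to be a union of cosets of $H$; then the sum lies in $\OO$.

If $-1\in H$, then $\delta\le2$ and the sum is congruent to $x(1)\sum_{a\in\Sigma}\xi(a)$ modulo $\OO$. This is zero if $\xi$ is even. Otherwise $\xi$ and $\eta$ are odd, and $x(1)\equiv x(-1)$ gives $2x(1)\in\OO$. Let $d'$ be the order of $\xi$, and let $\Sigma$ consist of the $a$ with $\xi(a)=\zeta_{d'}^i$ for some $0\le i<d'/2$. Then
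\[
 \sum_{a\in\Sigma}\xi(a)=\frac{\phi(m_\xi)}{d'}\cdot\frac2{1-\zeta_{d'}}.
\]
This lies in $2\OO$ unless $d'$ is a power of $2$ and $\phi(m_\xi)/d'$ is odd. In that event the $2$-part of $(\ZZ/m_\xi\ZZ)^\times$ is cyclic. As $\xi$ is primitive, $m_\xi$ is then $4$ or a prime, and $\chi$ is exceptional.
\end{proof}

\section{Denominators and torsion points}\label{gal_sec}

In this section $h=h_\chi^*$, and $P=P(h)$ is the class of $\LL^*\Omega_\epsilon$ in $W$. Let $\varpi$ be a uniformiser of $\OO$ and $v$ the valuation with $v(\varpi)=1$. Put $n=-v(\LL^*)$, which we may assume to be positive.

Let $W^\chi$ be the submodule of $W$ on which the Galois group acts by $\chi$. The ring $\ZZ[\zeta_d]$ has principal different, so it is isomorphic to its $\ZZ$-dual as a module over itself. Hence the $\chi$-eigenspace of $E_{\tors}\otimes\ZZ[\zeta_d]$ is the module of equivariant maps $\ZZ[\zeta_d]\to E_{\tors}$, which is $E_\chi$. So $W^\chi$ and $W^{\bar\chi}$ have lengths $t=v(\ft)$ and $t'=v(\bar\ft)$. We have to show that $n\le t+t'$.

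Lemma~\ref{cusp_lem}~a) gives $Z_\sigma(h)\in W^{\bar\chi}$. Part~b), applied to $\sigma^{-1}$, then gives
\begin{equation}\label{twostep_eq}
 \bigl(\sigma-\chi(\sigma)\bigr)P\in W^{\bar\chi}\qquad\text{for all }\sigma.
\end{equation}
Therefore
\begin{equation}\label{kill_eq}
 \varpi^{t'}P\in W^\chi\qquad\text{and}\qquad\varpi^{t+t'}P=0.
\end{equation}
This proves $n\le t+t'$ whenever $\Omega_\epsilon/\omega_\epsilon$ is a unit.

For the rest of the section we assume that $\ell=2$, $c_\infty=2$ and $\chi$ is even. We need to gain a factor $2$, and this will come from the Hecke relations. Let $\rho(\sigma)$ be the matrix of $\sigma$ on the Tate module $\Lambda\otimes\ZZ_2$ in the basis $\omega_+,\omega_-$. Let $\alpha(\sigma)$ be its upper left entry.

\begin{lem}\label{hecke_lem}
For all $\sigma$, we have $\alpha(\sigma)+\alpha(\sigma^{-1})\equiv\chi(\sigma)+\bar\chi(\sigma)\pmod{\varpi^n}$.
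\end{lem}
\begin{proof}
By Chebotarev's theorem and continuity, we may assume that $\sigma$ is a Frobenius element at a prime $p\nmid2M$. Let $x(r)$ be the $\omega_+$-coordinate of $\lambda_h(r)$. Then $x(-r)=x(r)$ and $x(0)=2\LL^*$. The action of $T_p$ gives
\[
 \bigl(a_p\bar\chi(p)-1-\bar\chi(p)^2\bigr)\,x(0)=2\sum_{a=1}^{(p-1)/2}x(a/p).
\]
Each cusp $a/p$ is equivalent to $\gamma_\sigma0$. So $x(a/p)\equiv\bar\chi(p)\,\alpha(\sigma^{-1})\,x(0)$ modulo $\OO$, by Lemma~\ref{cusp_lem}~b). It follows that
\[
 \bigl(a_p-(p-1)\alpha(\sigma^{-1})-\chi(p)-\bar\chi(p)\bigr)\,\LL^*\in\OO.
\]
Finally, $\rho(\sigma)+p\rho(\sigma)^{-1}=a_p$ gives $a_p=\alpha(\sigma)+p\,\alpha(\sigma^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Suppose that $n>t+t'$, and put $e=v(2)$. Modulo $2$, the left hand side in Lemma~\ref{hecke_lem} is the trace of $\rho(\sigma)$. By the Brauer--Nesbitt theorem, the constituents of $W[\varpi]\cong E[2]\otimes\OO/\varpi$ are the reductions of $\chi$ and $\bar\chi$. So either $\QQ(E[2])$ has degree at most $2$ and $d=2^k$, or it is cubic and $d=3\cdot2^k$. In both cases $\QQ(\zeta_d)$ has only one prime above $2$, and $t=t'\ge1$. Hence $n\ge2t+1\ge3$.

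By the lemma, $\zeta_d+\zeta_d^{-1}$ is congruent modulo $\varpi^3$ to an element of $\ZZ_2$. This is impossible if $d=2^k\ge8$, since then $v(\zeta_d+\zeta_d^{-1})=2<e$. It is also impossible if $d=3\cdot2^k\ge12$, since then $v(1+\zeta_d+\zeta_d^{-1})=1<e$. We are left with $d\in\{1,2,3,4,6\}$.

The module $\OO P$ is generated by $\varpi^{e-n}\omega_+$, and its elements are defined over $\QQ^{\ab}$. We will use the following observation.
\begin{equation}\label{real_eq}
 \text{If $Q=\omega_+/2^i$ is defined over $\QQ^{\ab}$, then $\ZZ\cdot2Q$ is Galois stable.}
\end{equation}
Indeed, all conjugates of $Q$ are then real, so they lie in $\ZZ Q+\ZZ\,\omega_-/2$.

\textit{Case 1:} $d=3$ or $6$. Here $e=1$, so $\omega_+/4\in\OO P$. By~\eqref{real_eq}, the point $\omega_+/2$ is rational. This contradicts the fact that $\QQ(E[2])$ is cubic.

\textit{Case 2:} $d\le2$. The order of $P$ is $2^{n-1}\ge2^{2t}$. By~\eqref{kill_eq} it equals $2^{2t}$, and $2^tP$ generates $W^\chi$. So~\eqref{twostep_eq} shows that
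\[
 \rho'(\sigma):=\chi(\sigma)\rho(\sigma)=\begin{pmatrix}1+2^tx(\sigma)&y(\sigma)\\2^{2t}z(\sigma)&*\end{pmatrix}
\]
with $x$, $y$, $z$ taking values in $\ZZ_2$. Modulo $2$, these three functions are homomorphisms. The upper left entry of
\[
 \rho'(\sigma)+\rho'(\sigma^{-1})-2=\bigl(1-\rho'(\sigma^{-1})\bigr)\bigl(\rho'(\sigma)-1\bigr)
\]
is congruent to $2^{2t}\bigl(x(\sigma)+y(\sigma)z(\sigma)\bigr)$ modulo $2^{2t+1}$. By Lemma~\ref{hecke_lem}, we get $x\equiv yz\pmod2$. So the kernel of $y$ modulo $2$ lies in that of $x$, which means that $x\equiv0$ or $x\equiv y$. Accordingly, $\omega_+/2^{t+1}$ or $\omega_+/2^{t+1}+\omega_-/2$ belongs to $W^\chi$. This is impossible, as $W^\chi$ has order $2^t$.

\textit{Case 3:} $d=4$. Here $e=2$ and $W=E[2^\infty]\oplus iE[2^\infty]$. Both sides in Lemma~\ref{hecke_lem} lie in $\ZZ_2$, so the congruence holds modulo $2^{t+1}$. If $\sigma'$ fixes $E[2]$, write $\rho(\sigma')=1+2A$. Then
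\begin{equation}\label{mod8_eq}
 \rho(\sigma')+\rho(\sigma')^{-1}\equiv2+4A^2\pmod8.
\end{equation}
The congruence modulo $4$ gives $\chi(\sigma')=\pm1$. Hence $\QQ(E[2])$ is the quadratic subfield of $K_\chi$. It follows that $E[2]\subset E_\chi$ and $t\ge2$.

Let $Q=\omega_+/2^t$. Then $(1+i)Q\in\OO P$, so $Q$ is defined over $\QQ^{\ab}$. Choose $\sigma$ with $\chi(\sigma)=i$. By~\eqref{twostep_eq}, the operator $\sigma^2+1$ kills $(1+i)Q$, and hence it kills $Q$. By~\eqref{real_eq}, $\sigma$ acts on $2Q$ by an integer, whose square is $-1$ modulo $2^{t-1}$. Therefore $t=2$. The $2$-part of $E_\chi$ is then $E[2]$, and $2Q$ is the only rational point of order $2$.

As $Q\notin E_\chi$, it is not defined over $K_\chi$. Choose $\sigma'\in\ker\chi$ such that the point $R=\sigma'Q-Q$ of $E[2]$ is non-zero. By~\eqref{twostep_eq}, we have $(1+i)R\in W^{\bar\chi}$, which implies $\sigma R=R$. So $R$ is rational and equals $\omega_+/2$. In the notation of~\eqref{mod8_eq}, this says $A\omega_+\equiv\omega_+\pmod2$. Thus $\alpha(\sigma')+\alpha(\sigma'^{-1})\equiv6\pmod8$, whereas Lemma~\ref{hecke_lem} gives $2$. This last contradiction proves the theorem.
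\end{proof}

\section{Integrality over abelian fields}\label{field_sec}

We now treat all characters of an abelian field $K$ together. Fix a prime $\ell$ and take $F=\QQ_\ell$. To deal with one case at $\ell=2$, we also fix a character $\psi$ with $\psi^2=1$ and work with the set $Y=\psi\,\widehat G$.

In this section $m=\ell^km'$, with $\ell\nmid m'$, is a common multiple of the conductors of $K$ and $\psi$. Write $\Gamma=(\ZZ/m\ZZ)^\times=\prod_p\Gamma_p=\Gamma_\ell\times\Gamma'$, and put $\cR=\ZZ_\ell[\Gamma]$ and $\cA=\QQ_\ell[\Gamma]$. We fix an embedding $\overline\QQ\to\overline\QQ_\ell$ and write $x_\chi=\bar\chi(x)$ for $x\in\cA$. For an $\cR$-module $U$, let $U^Y$ be the part on which $\Gal(\QQ(\zeta_m)/K)$ acts by $\psi$. For two lattices in the same space, $(U:U')\in\ell^\ZZ$ is the generalised index. Put $\fC(\chi)=L_\ell(\chi,1/\ell)^{-1}$ if $\chi$ ramifies at $\ell$, and $\fC(\chi)=1$ otherwise.

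All forms below lie in $\cS\otimes\QQ_\ell$ and have coefficients in $\QQ(\zeta_m)\otimes\QQ_\ell$. For such a form $h$, Lemma~\ref{space_lem} lets us write $\sum_{\sigma\in\Gamma}\chi(\sigma)\sigma h=\sum_ix_iV_ih_\chi$. We define $D(h)$ by $D(h)_\chi=\sum_ix_i$. This is compatible with conjugating $\chi$, so $D$ is an $\cR$-linear map to $\cA$. By~\eqref{value_eq},
\begin{equation}\label{theta_eq}
 \sum_{\sigma\in\Gamma}\lambda_{\sigma h}(0)\,\sigma^{-1}=\Theta\cdot D(h),
\end{equation}
where $\Theta\in\Lambda\otimes\cA$ has components $\Theta_\chi=\LL(E,\chi)\,\Omega_{\chi(-1)}$. For admissible $h$, write $Z(h)$ for the family of all $Z_\sigma(h)$.

We need a large module of admissible forms on which $Z$ is small. We build it by restoring one Euler factor at a time. The induction is modelled on Sinnott's study of the Stickelberger ideal~\cite{sinnott}.

\begin{lem}\label{lattice_lem}
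There is an $\cR$-module $\cN$ of admissible forms such that
\begin{enumerate}[label=\alph*)]
\item $U=D(\cN)$ is a lattice in $\cA$ with $\ord_\ell(\cR^Y:U^Y)\le-\ord_\ell\prod_{\chi\in Y}\fC(\chi)$,
\item $Z(\cN)$ is isomorphic to an $\cR$-submodule of $E(\QQ(\zeta_m))[\ell^\infty]$.
\end{enumerate}
\end{lem}
\begin{proof}
\textit{Step 1: The prime $\ell$.} Since $\ell\nmid m'$, the module $\ZZ[\zeta_{m'}]\otimes\ZZ_\ell$ is free over $\ZZ_\ell[\Gamma']$ on one generator $y$. The form
\[
 g=\frac1{m'}\sum_{a\bmod m'}\Tr(y\zeta_{m'}^{-a})\,f[a/m']=\sum_{(n,m')=1}a_n\,\sigma_n(y)\,q^n
\]
is admissible, and so is $g_j=g[1/\ell^j]$ for $0\le j\le k$. Let $\cN_0=\sum_j\cR g_j$ and $U_0=D(\cN_0)$.

Let $\Gamma^j$ be the kernel of $\Gamma_\ell\to(\ZZ/\ell^j\ZZ)^\times$. Let $\cR_j$ and $\cA_j$ be its invariants in $\cR$ and $\cA$, with $\cR_{-1}=\cA_{-1}=0$. Put $\mu_j=D(g_j)/|\Gamma^j|$, so that $U_0=\sum_j\mu_j\cR_j$. Suppose the $\ell$-component of $\chi$ has conductor $\ell^j$. The resolvent of $y$ and the Gauss sum for $\chi|_{\Gamma'}$ differ by a unit, because both generate the same eigenspace in $\ZZ[\zeta_{m'}]\otimes\overline\ZZ_\ell$. Comparing $q$-expansions therefore gives
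\begin{equation}\label{mu_eq}
 (\mu_j)_\chi=\text{unit}\cdot\fC(\chi)^{-1}\prod_{p\mid m'}L_p(\chi,1/p).
\end{equation}
In particular $\mu_j$ is invertible on $\cA_j/\cA_{j-1}$.

Let $\phi_\ell$ be the class of $\ell$ in $\Gamma'$ and put $g_{-1}=g$. For $j\ge1$, the recursion for $a_{\ell n}$ gives
\[
 \sum_{i\bmod\ell}g_j[i/\ell]=a_\ell\phi_\ell V_\ell\,g_{j-1}-\phi_\ell^2V_\ell^2\,g_{j-2},
\]
where the last term is omitted if $\ell\mid N$. The left hand side is the trace of $g_j$ under $\Gamma^{j-1}/\Gamma^j$, plus $g_0$ if $j=1$. Hence $\mu_j\cR_{j-1}\subset\sum_{i<j}\mu_i\cR_i$. So the graded pieces of $U_0$ for the filtration by the $\cA_j$ are $\mu_j(\cR_j/\cR_{j-1})$. Thus $U_0$ is a lattice and it is free over $\ZZ_\ell[\Gamma']$. Also $U_0^Y\supset\sum_j\mu_j\cR_j^Y$, so~\eqref{mu_eq} gives
\begin{equation}\label{index_eq}
 \ord_\ell(\cR^Y:U_0^Y)\le\ord_\ell\prod_{\chi\in Y}\Bigl(\fC(\chi)^{-1}\prod_{p\mid m'}L_p(\chi,1/p)\Bigr).
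\end{equation}

\textit{Step 2: The other primes.} For $p\mid m'$, let $e_p\in\QQ[\Gamma_p]$ be the idempotent for the characters of $\Gamma_p$ that lie in $\Xi_p$. By Lemma~\ref{local_lem}, the ring $e_p\ZZ[\Gamma_p]$ is $0$, $\ZZ$, $\ZZ[i]$ or $\ZZ[\zeta_3]$. So the ideal $\ZZ[\Gamma_p]\cap e_p\QQ[\Gamma_p]$ has a generator $\nu_p$. Let $\phi_p$ be the class of $p$ in $\prod_{p'\ne p}\Gamma_{p'}$. By~\eqref{local_eq}, there is a polynomial $\mathbf L_p(X)$ in $\phi_pX/p$, with coefficients in $\ZZ[\Gamma_p]$ and constant term $1$, such that $\mathbf L_p(X)_\chi=L_p(\chi,X/p)$ whenever $\chi_p\in\Xi_p$. Define an operator on $q$-expansions by
\[
 J_p=\mathbf L_p(V_p)^{-1}\nu_p.
\]

Call a form \emph{$p$-depleted} if its coefficients vanish at all multiples of $p$. The $\bar\chi$-eigencomponent of such a form $h$ is a combination of the $V_iL_p(\chi,V_p/p)h_\chi$. Hence $J_ph$ is again in $\cS\otimes\QQ_\ell$, and $D(J_ph)=\mathbf L_p(1)^{-1}\nu_pD(h)$, with the inverse taken in $e_p\cA$. The operator $J_p$ preserves admissibility and depletion at other primes. It commutes with $[1/\ell^j]$, because $\Gamma_p$ and $\phi_pV_p$ do.

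List the primes dividing $m'$ as $p_1,\dots,p_r$. Put $\cN_i=\cN_{i-1}+J_{p_i}\cN_{i-1}$, $U_i=D(\cN_i)$ and $\cN=\cN_r$. We claim that $U_i$ is free over $\ZZ_\ell[\Gamma_{p_{i+1}}\times\dots\times\Gamma_{p_r}]$. Assume this for $i-1$, and write $p=p_i$ and $U'=\nu_pU_{i-1}$. Freeness gives $U'=U_{i-1}\cap e_p\cA$, so there is an exact sequence
\[
 0\to\mathbf L_p(1)^{-1}U'\to U_i\to U_{i-1}/U'\to0.
\]
Both outer terms are free over the smaller group ring, which proves the claim.

Now $U_i^Y$ contains $U_{i-1}^Y+\mathbf L_p(1)^{-1}(U')^Y$. The index of $U_{i-1}^Y$ in this sum is the determinant of $\mathbf L_p(1)$ on $e_p\cA^Y$, up to a unit. That determinant is $\prod_{\chi\in Y}L_p(\chi,1/p)$. So each step cancels one prime in~\eqref{index_eq}, and a) follows.

\textit{Step 3: The image of $Z$.} The module $\cN$ is generated by the forms obtained from the $g_j$ by applying some of the $J_p$. If $J_p$ is not applied, the resulting form $h$ is $p$-depleted. Then $\sum_{i\bmod p}h[i/p]=0$, so $pZ(h)=0$ by Lemma~\ref{cusp_lem}~c), and $Z(h)=0$. The other generators are translates of $\tilde g=J_{p_r}\cdots J_{p_1}g$. Hence $Z(\cN)=\cR\,Z(\tilde g)$. Its annihilator is that of the module $B\subset E(\QQ(\zeta_m))[\ell^\infty]$ generated by the points $Z_\sigma(\tilde g)$. It remains to find one element of $B$ with the same annihilator as $B$.

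If $\Gamma$ acts on $B$ by integers, take an element of maximal order. In all other cases we show that $B$ is a cyclic $\cR$-module. For odd $\ell$ this holds because the two eigenspaces of complex conjugation on $B$ are cyclic groups. Let $\ell=2$. The group $\Gamma_\ell$ acts trivially on $B$, and $\ZZ[\Gamma_p]$ acts through $e_p\ZZ[\Gamma_p]$. So some $\Gamma_p$ makes $B$ a module over $\ZZ_2[i]$ or $\ZZ_2[\zeta_3]$. As $|B/2B|\le4$, either $B$ is cyclic over this ring or $B=E[2]$. In the latter case, any element of $\Gamma$ acting non-trivially has a cyclic vector.
\end{proof}

Put $w_\pm=\omega_\pm$ if $K$ is real and $w_\pm=\Omega_\pm$ if $K$ is imaginary. Define the rational number
\[
 \Pi(E,Y)=\prod_{\chi\in Y}\frac{G(\chi)\,L(E,\chi,1)}{w_{\chi(-1)}}.
\]
Thus $\Pi(E,\widehat G)=c_\infty^{\,r_1}\prod_{\chi\in\widehat G}\LL(E,\chi)$. Let $E^\psi$ be the twist of $E$ by $\psi$.

\begin{prop}\label{field_prop}
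We have $|E^\psi(K)_{\tors}|^2\cdot\Pi(E,Y)\cdot\prod_{\chi\in Y}\fC(\chi)^{-1}\in\ZZ_\ell$.
\end{prop}
\begin{proof}
We may assume $\Pi(E,Y)\ne0$. Let $C$ be the image of $\Theta U$ in $(\Lambda\otimes\cA)/(\Lambda\otimes\cR)$. By~\eqref{theta_eq}, its elements are the sums $\sum_\sigma P(\sigma h)\sigma^{-1}$ with $h\in\cN$. Such a sum determines $Z(h)$ by Lemma~\ref{cusp_lem}~b), so we get an $\cR$-linear map $C\to Z(\cN)$. If $Z(h)=0$, the same lemma applied to $\sigma^{-1}h$ gives $P(\sigma h)=\sigma^{-1}P(h)$. So $P(h)$ embeds the kernel of this map in $E[\ell^\infty]$, with the Galois action inverted. Taking $Y$-parts and using Lemma~\ref{lattice_lem}~b), we find that $|C^Y|$ divides $|E^\psi(K)_{\tors}|^2$.

Let $\Lambda_Y$ be the lattice of $x\in\Lambda\otimes\cR^Y$ with $\bar x=\sigma_{-1}x$. Put $w=\frac12w_+(1+\sigma_{-1})+\frac12w_-(1-\sigma_{-1})$. We claim that $(\Lambda_Y:w\cR^Y)=1$. If $K$ is real, the two lattices are equal. If $K$ is imaginary, $\cR^Y$ is free over the group ring of $\{1,\sigma_{-1}\}$. On each summand we then compare $\Lambda$ with the lattice spanned by $\frac12(\Omega_+\pm\Omega_-)$, and both have covolume $\frac12\Omega_+|\Omega_-|$.

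Consequently $(\Lambda_Y:\Theta U^Y)$ equals $\Pi(E,Y)\cdot(\cR^Y:U^Y)$ up to a unit. On the other hand, $(\Theta U^Y+\Lambda_Y)/\Lambda_Y$ embeds in $C^Y$, so $|C^Y|\cdot(\Lambda_Y:\Theta U^Y)$ is an integer. We conclude by Lemma~\ref{lattice_lem}~a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field_thm}]
Take $\psi=1$ first. The proposition proves the theorem at $\ell$ if $\prod_{\chi\in\widehat G}\fC(\chi)\in\ZZ_\ell$. If $E$ is semistable at $\ell$, this product is $1$. Otherwise, by Artin formalism, it is $\prod_{v\mid\ell}q_v/N_v$. Here $q_v$ is the size of the residue field of $K$ at $v$, and $N_v$ is the number of non-singular points on the reduction of $E/K$. Hasse's bound gives $N_v<3q_v$. So we are done unless $\ell=2$ and $N_v=2q_v$.

In that case $E/K$ has good ordinary reduction at $v$. Inertia at $2$ acts on $V_E$ through the automorphisms of the reduced curve~\cite[Theorem~2]{serretate}, which are $\pm1$. So it acts by a quadratic character $\psi$ of $2$-power conductor, and $\psi$ is the $2$-component of an element of $\widehat G$. The curve $E'=E^\psi$ has good reduction at $2$. Proposition~\ref{field_prop} for $E'$ gives $|E(K)_{\tors}|^2\,\Pi(E',\psi\widehat G)\in\ZZ_2$.

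The products $\Pi(E,\widehat G)$ and $\Pi(E',\psi\widehat G)$ contain the same $L$-values. Their products of Gauss sums have the same absolute value, since multiplying by $\psi$ only permutes the $2$-components of the characters in $\widehat G$. The N\'eron lattice of $E'$ is $\kappa\Lambda$, where $\kappa$ is real or imaginary according to the sign of $\psi$. Hence $\Pi(E,\widehat G)=\pm|\kappa|^{[K:\QQ]}\,\Pi(E',\psi\widehat G)$. Finally $\kappa^{12}$ is the quotient $\Delta_E/\Delta_{E'}$ of minimal discriminants, which lies in $\ZZ_2$.
\end{proof}

\section{Examples}\label{ex_sec}

We end with examples showing that the bounds in Theorems~\ref{cond_thm} and~\ref{main_thm} are attained. The numerical values are quoted from~\cite{ww} and~\cite{cremona}.

\begin{enumerate}[label=\textbf{Example~\arabic*}:,wide,labelindent=0pt]
\item
For the curve 99d1 and the character of conductor $3$, we have $\ft=(5)$ and $\LL(E,\chi)=3/25$. For 17a4 and $\chi=1$, we have $c_\infty=2$, $\ft=(4)$ and $\LL(E,1)=1/16$. In both cases the denominator is exactly $\ft\bar\ft$.

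For 162b1 and a cubic character of conductor $9$, the denominator is $(7)$ by~\cite[Example~5]{ww}. The $7$-torsion of $E(K_\chi)$ is cyclic, so only one of the two primes above $7$ divides $\ft$. Hence both $\ft$ and $\bar\ft$ are needed.

\item
The curves 162b1 and 150a1 have negative discriminant, so they have no exceptional characters. By Theorem~\ref{cond_thm}, their non-integral values can only occur for $m\mid81$ and $m\mid75$ respectively. This settles the questions left open in~\cite[Examples~5 and~6]{ww}.

\item
We show that the curve
\[
 E\colon\quad y^2+xy=x^3-x^2-6x-1
\]
of conductor $153$ has infinitely many non-integral values. It is the twist by $-3$ of the curve 17a4,
\[
 E'\colon\quad y^2+xy+y=x^3-x^2-x,
\]
which has discriminant $17$. The group $E'(\QQ)$ is cyclic of order $4$. Its generators $(0,0)$ and $(0,-1)$ lie outside the identity component of $E'(\RR)$.

Apply Section~\ref{cusp_sec} to the newform $f'$ of $E'$, with $M=17$ and $\ell=2$. Since $\LL(E',1)=1/16$, we have $P=\omega_+/8$. By Lemma~\ref{cusp_lem}, the points $Z_\sigma=\sigma^{-1}P-P$ are rational, so they define a homomorphism $(\ZZ/17\ZZ)^\times\to E'(\QQ)$. It is surjective, for otherwise $2P$ would be a rational point of order $4$ on the identity component.

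Let $p>3$ be a prime with $p\equiv3\pmod4$ which is not a square modulo $17$. Let $\xi$ be the quadratic character of conductor $p$. For $0<a<p$, the point $\varphi_{f'}(a/p)=P+Z_{\sigma_p}$ lies on the other component of $E'(\RR)$. So the $\omega_-$-coordinate $y(a)$ of $\lambda_{f'}(a/p)$ is in $\frac12+\ZZ_2$. As $(p-1)/2$ is odd,
\[
 \LL(E',\xi)=2\sum_{a=1}^{(p-1)/2}\xi(a)\,y(a)
\]
is an odd integer. Parity results of this kind for quadratic twists can be found in~\cite{zhai}.

Now let $\chi$ be the quadratic character of conductor $3p$, which is even. Then $L(E,\chi,s)=L(E',\xi,s)$ and $\Omega_+(E)=2|\Omega_-(E')|/\sqrt3$. Therefore
\[
 \LL(E,\chi)=\tfrac32\,\LL(E',\xi)\in\tfrac12+\ZZ
\]
for all of these infinitely many primes $p$. The proof of~\cite[Corollary~3]{ww} identifies these two $L$-values. The factor $2$ between them appears because an odd twist exchanges the real and imaginary periods, and only $\Omega_+$ contains $c_\infty$.
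\end{enumerate}

\end{document}
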